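\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\M{{\mathcal M}}
\def\1{{\mathbf 1}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\uf{\underline f}
\def\of{\overline f}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Localized sublinear damping with arbitrary flux]{Extinction and sharp decay for a conservation law with localized sublinear damping and arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

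\begin{abstract}
We study a scalar conservation law on the circle with a sublinear damping acting on part of the domain. Besse, Carles and Ervedoza described its large time behavior when the flux is monotone, or uniformly convex or concave, on the whole range of the solution. We treat every $C^1$ flux $f$ and every bounded datum. If $f'(0)\ne0$, all solutions vanish in finite time. If $f'(0)=0$, they vanish in the damping zone away from a shrinking boundary layer. When the damping coefficient has bounded variation and vanishes on an interval, we find the optimal decay rate and the optimal width of the layer, constants included. The rate solves an integral equation involving convex and concave envelopes of $f$, and comes from an exact solution of the Dirichlet problem. For fluxes which are convex near the origin, we also characterize the damping coefficients which cause extinction in finite time.
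\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the large time behavior of the solutions to
\begin{equation}\label{eq:main}
\d_t u+\d_x f(u)+a(x)\frac{u}{|u|^\alpha}=0,\quad (t,x)\in\R_+\times\T,\qquad u_{|t=0}=u_0,
\end{equation}
where $\T=\R/\Z$, $0<\alpha\le1$ and $a\ge0$. The last term is a friction force, of Coulomb type when $\alpha=1$. It is strong enough to stop the motion: the solution of $\dot u=-\delta u/|u|^\alpha$ vanishes at time $|u(0)|^\alpha/(\alpha\delta)$. Where $a$ is zero, the solution has to be carried to the damping zone first, so the outcome depends on the flux.

This problem was introduced by Besse, Carles and Ervedoza \cite{BCE}. They assume that $f$ is smooth, that $a$ has bounded variation, that
\begin{equation}\label{eq:local}
a\ge\delta>0\quad\text{on an open interval }\omega\subset\T,
\end{equation}
and that $\|u_0\|_{L^\infty}\le K$. If $f'$ has no zero in $[-K,K]$, they prove that $u$ vanishes in finite time \cite[Theorem~1.8]{BCE}. If $f'(0)=0$ and $f''$ has no zero in $[-K,K]$, they prove that for large $t$, $u(t)$ vanishes on an interval $\omega(t)\subset\omega$, and
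\begin{equation}\label{eq:BCE}
\|u(t)\|_{L^\infty}\le Ct^{-1},\qquad |\omega\setminus\omega(t)|\le Ct^{-1-\alpha}
\end{equation}
\cite[Theorem~1.9]{BCE}. They leave open the case of larger data, and study the Buckley--Leverett flux numerically. We know of no later improvement of these two theorems. Without damping, the decay of periodic solutions to their mean goes back to Lax \cite{Lax}; see \cite{BGJ} for rates when the flux is convex with finite degeneracy, and \cite{DV} for convergence in $L^p$ under a local nondegeneracy condition.

Our aim is to remove the restrictions on $f$ and $u_0$, and to replace \eqref{eq:BCE} by estimates which are optimal for each flux. The following holds throughout.

\begin{assumption}\label{hyp}
We have $f\in C^1(\R)$, $0<\alpha\le1$, $a\in L^\infty(\T)$, $a\ge0$ and $\|a\|_{L^1}>0$.
\end{assumption}

\subsection{Cauchy problem}
We use the notion of solution of \cite{BCE}. Let $h(s)=\{s/|s|^\alpha\}$ for $s\ne0$. Let $h(0)=\{0\}$ if $\alpha<1$, and $h(0)=[-1,1]$ if $\alpha=1$.

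\begin{definition}[Notion of solution]
A bounded function $u\in C(\R_+;L^1(\T))$ with $u(0)=u_0$ solves \eqref{eq:main} if there is a measurable function $b$, with $b(t,x)\in a(x)h(u(t,x))$ a.e., such that
\[
\d_t\eta(u)+\d_xq(u)+\eta'(u)b\le0
\]
in the sense of distributions, for every convex $\eta\in C^1(\R)$, where $q'=f'\eta'$.
\end{definition}

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
For every $u_0\in L^\infty(\T)$, \eqref{eq:main} has a unique solution.
\end{proposition}

The function $-u$ solves \eqref{eq:main} with the flux $s\mapsto-f(-s)$. We therefore state several results for $u_+=\max(u,0)$ only. Likewise, the change $x\mapsto-x$ turns $f$ into $-f$.

\subsection{Extinction results}
For $s\ge0$, set
\[
\Delta(s)=\max_{[0,s]}f-\min_{[0,s]}f,\qquad \Phi(s)=\int_0^s r^{\alpha-1}\Delta'(r)\,dr .
\]
The function $\Delta$ is nondecreasing and locally Lipschitz. Our first result requires nothing beyond Assumption~\ref{hyp}.

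\begin{theorem}[Extinction for every flux and every datum]\label{thm:global}
Let $u$ solve \eqref{eq:main}, with $u_0\in L^\infty(\T)$.

$(i)$ For $t>\|u_0\|_{L^\infty}/\|a\|_{L^1}$,
\[
\Delta\big(\|u_+(t)\|_{L^\infty}\big)\le\Big(1+\frac{\max_{[0,1]}|f'|}{\|a\|_{L^1}}\Big)\frac{\|u_0\|_{L^\infty}}{t}.
\]
In particular $\|u(t)\|_{L^\infty}\to0$, unless $f$ is constant on $[0,s]$ or on $[-s,0]$ for some $s>0$.

$(ii)$ If $f'(0)\ne0$, then $u(t)=0$ for $t\ge C(1+\|u_0\|_{L^\infty})$, where $C=C(f,a,\alpha)$.

$(iii)$ If \eqref{eq:local} holds, then for large $t$, $u(t)$ vanishes on an open interval $\omega(t)\subset\omega$ such that $|\omega\setminus\omega(t)|=O(t^{-\alpha})$.
\end{theorem}

When $a$ vanishes on an interval, the conditions on $f$ in $(i)$ and $(ii)$ are necessary (Remark~\ref{rem:converse}). As in \cite{BCE}, we compare $u$ with the solutions issued from constant data. We do not compute these solutions. We only use that they decrease in time, which turns the entropy inequalities into inequalities in space.

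We now turn to the exact rate. Assume that
\begin{equation}\label{eq:nonconstant}
\Delta(s)>0\quad\text{for all }s>0 .
\end{equation}
For $m>0$, let $\uf_m$ be the largest convex nondecreasing function below $f$ on $[0,m]$. Let $\of_m$ be the smallest concave nonincreasing function above $f$ on $[0,m]$. Set
\[
G(m,s)=\of_m(s)-\uf_m(s)\quad\text{if }0\le s<m,\qquad G(m,s)=0\quad\text{if }s\ge m .
\]

\begin{proposition}[The rate function]\label{prop:rate}
Assume \eqref{eq:nonconstant} and fix any $K>0$. There is a unique nonincreasing, right-continuous function $\M:\R_+\to[0,K]$ such that
\begin{equation}\label{eq:volterra}
\int_0^\infty G(\M(t),s)\,dt=K-s,\qquad 0\le s\le K .
\end{equation}
It tends to zero at infinity.
\end{proposition}

We write $T(s)=|\{t:\M(t)>s\}|$, so that $\M(t)>s$ if and only if $t<T(s)$. For instance, $T(s)=1/f'(s)$ on $(0,K)$ if $f$ is increasing and convex on $[0,K]$. Let $L\in[0,1)$ be the length of the longest interval on which $a=0$ a.e. Our main result is the following.

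\begin{theorem}[Optimal decay and optimal boundary layer]\label{thm:sharp}
Assume $f'(0)=0$, \eqref{eq:nonconstant} and $a\in BV(\T)$. Let $u_0\in L^\infty(\T)$, with no restriction on its size.

$(i)$ For every $L'>L$ and all large $t$,
\[
\|u_+(t)\|_{L^\infty}\le\M(t/L').
\]
If \eqref{eq:local} holds, then $u(t)\le0$ on an open interval $\omega(t)\subset\omega$ such that
\[
|\omega\setminus\omega(t)|\le\frac{1+o(1)}{\delta}\,\Phi\big(\M(t/L')\big)\quad\text{as }t\to\infty .
\]

$(ii)$ If $L>0$ and $\essinf u_0>0$, there is $t_1\ge0$ such that for all $t\ge0$,
\[
\|u(t)\|_{L^\infty}\ge\M(t_1+t/L),
\]
and every open interval $I\neq\emptyset$ on which $u(t)$ vanishes satisfies
\[
\int_{\T\setminus I}a\ge\Phi\big(\M(t_1+t/L)\big).
\]
\end{theorem}

In case $(ii)$, the time needed to bring $\|u(t)\|_{L^\infty}$ down to $s$ is thus equivalent to $L\,T(s)$ as $s\to0$. To leading order, it depends neither on $\alpha$, nor on the datum, nor on the strength of the damping. When $a=\delta\1_\omega$, the two bounds on the boundary layer match in the same sense. For a critical point of finite order we obtain the following.

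\begin{corollary}\label{cor:power}
Assume $a\in BV(\T)$ and $|f'(s)|\sim\beta|s|^\gamma$ as $s\to0$, with $\beta,\gamma>0$. For every $u_0\in L^\infty(\T)$,
\[
\limsup_{t\to\infty}t^{1/\gamma}\|u(t)\|_{L^\infty}\le(L/\beta)^{1/\gamma}.
\]
Under \eqref{eq:local}, the longest interval $\omega(t)\subset\omega$ on which $u(t)$ vanishes satisfies $|\omega\setminus\omega(t)|=O(t^{-1-\alpha/\gamma})$. If $a=\delta\1_\omega$, $L=1-|\omega|>0$ and $\essinf u_0>0$, then
\[
\|u(t)\|_{L^\infty}\sim\Big(\frac{L}{\beta t}\Big)^{1/\gamma},\qquad
|\omega\setminus\omega(t)|\sim\frac{\beta}{\delta(\gamma+\alpha)}\Big(\frac{L}{\beta t}\Big)^{1+\alpha/\gamma}.
\]
\end{corollary}

The case $\gamma=1$ gives \eqref{eq:BCE} for all bounded data, with no condition on $f$ away from the origin.

The function $\M$ is the maximum of a solution of the undamped equation on $(0,1)$ with homogeneous Dirichlet conditions, which we construct exactly. Envelopes of the flux on the interval $[0,\max u(t)]$ were used by Ha and Kim \cite{HK} and by Kim and Lee \cite{KL} to describe source-type solutions on the line. Our construction rests on the same picture. Equation \eqref{eq:volterra} closes it without any assumption on the inflection points of $f$.

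If $L=0$, the rate depends on the way $a$ vanishes. We can determine it, for every bounded $a$, when the flux is convex (or, by symmetry, concave) to the right of the origin. This covers all smooth fluxes with a critical point of finite order at zero. Suppose that $f'(0)=0$ and that $f'$ is strictly increasing on $[0,K]$. Set $\rho(0)=\infty$, $\rho(\Phi(s))=1/f'(s)$ for $0<s<K$, and $\rho=0$ on $[\Phi(K),\infty)$. Define
\begin{equation}\label{eq:Theta}
\Theta(x,s)=\int_{-\infty}^x\rho\Big(\Phi(s)+\int_y^xa\Big)dy,\qquad T_a(s)=\sup_{x}\Theta(x,s).
\end{equation}

\begin{theorem}[General damping coefficients]\label{thm:convex}
In this setting, let $u_0\in L^\infty(\T)$. There is $t_0$ such that for all $s\in[0,K)$, $\|u_+(t)\|_{L^\infty}\le s$ when $t\ge T_a(s)+t_0$. If $\essinf u_0>0$, there is $t_1$ such that for all $s\in[0,K)$, $\|u(t)\|_{L^\infty}>s$ when $0\le t<T_a(s)-t_1$.

Hence all nonnegative solutions vanish in finite time if and only if $T_a(0)<\infty$. When $f'(s)\sim\beta s^\gamma$ as $s\to0^+$, this condition reads
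\begin{equation}\label{eq:criterion}
\sup_x\int_{x-1}^x\Big(\int_y^xa\Big)^{-\gamma/(\gamma+\alpha)}dy<\infty .
\end{equation}
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:cauchy} collects the comparison tools. Theorem~\ref{thm:global} is proved in Sections~\ref{sec:transport} and~\ref{sec:layer}. In Section~\ref{sec:dirichlet} we solve the Dirichlet problem and prove Proposition~\ref{prop:rate}. Theorem~\ref{thm:sharp} and its corollary follow in Section~\ref{sec:degenerate}, and Theorem~\ref{thm:convex} in Section~\ref{sec:convex}. Section~\ref{sec:examples} contains examples and open problems.

\section{Cauchy problem and comparison principle}\label{sec:cauchy}

We regard periodic functions as functions on $\R$, and in this section we also allow nonperiodic coefficients $0\le a\in L^\infty(\R)$. Inequalities between functions of $x$ hold almost everywhere. We use the convention $0^0=1$, and we set
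\[
\lambda(s)=\max_{[0,s]}|f'| .
\]

\begin{definition}
Let $w\ge0$ be bounded, and continuous in time with values in $L^1_{\rm loc}$. It is a \emph{subsolution} with coefficient $a$ in an open set if, in that set and for all $k\ge0$,
\begin{equation}\label{eq:sub}
\d_t\max(w,k)+\d_xf(\max(w,k))+aw^{1-\alpha}\1_{w>k}\le0 .
\end{equation}
It is a \emph{supersolution} if, for all $k\ge0$,
\begin{equation}\label{eq:super}
\d_t\min(w,k)+\d_xf(\min(w,k))+aw^{1-\alpha}\1_{w<k}\ge0 .
\end{equation}
\end{definition}

A subsolution remains one if $a$ is decreased, and a supersolution remains one if $a$ is increased. Nonnegative constants are supersolutions.

Let $u$ be a solution. Approximating $(s-k)_+$ and $(k-s)_+$ by convex $C^1$ entropies with $\eta'(k)=0$, we see that $u_+$ is a subsolution and that
\begin{equation}\label{eq:minb}
\d_t\min(u,k)+\d_xf(\min(u,k))+b\1_{u<k}\ge0 .
\end{equation}
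If $u\ge0$, it is therefore a supersolution as well. In that case $b\ge0$, as one sees by subtracting the equation $\d_tu+\d_xf(u)+b=0$ from \eqref{eq:sub} with $k=0$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $w$ be a subsolution and $v$ a supersolution in $(t_0,t_1)\times J$, with the same coefficient, where $J=(x_1,x_2)$ may be unbounded. Then
\begin{equation}\label{eq:kato}
\d_t(w-v)_++\d_x\big(\1_{w>v}(f(w)-f(v))\big)\le0 .
\end{equation}
Assume moreover that $w(t_0)\le v(t_0)$ on $J$.

$(a)$ If $w,v\le\eps$, then $w\le v$ for $x_1+\lambda(\eps)(t-t_0)<x<x_2-\lambda(\eps)(t-t_0)$.

$(b)$ If $w\le v$ for $x$ outside a compact subset of $J$, then $w\le v$ in $(t_0,t_1)\times J$.
\end{lemma}

\begin{proof}
We apply Kruzhkov's doubling of variables \cite{Kr}, with $k=v(t',x')$ in \eqref{eq:sub} and $k=w(t,x)$ in \eqref{eq:super}. The damping terms combine into
\[
\1_{w(t,x)>v(t',x')}\big(a(x)w(t,x)^{1-\alpha}-a(x')v(t',x')^{1-\alpha}\big)\ge-C|a(x)-a(x')| .
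\]
The right hand side disappears in the limit, because translations are continuous in $L^1_{\rm loc}$. This gives \eqref{eq:kato}. For $(a)$, the flux in \eqref{eq:kato} is bounded by $\lambda(\eps)(w-v)_+$, and we integrate over a trapezoid. For $(b)$, we integrate over $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
Since $h$ is monotone, the same argument applies to two solutions $u,\tilde u$ bounded by $K$, with coefficients $a,\tilde a$. It yields
\[
\|u(t)-\tilde u(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}+tK^{1-\alpha}\|a-\tilde a\|_{L^1},
\]
hence uniqueness. For smooth $f$ and $a\in BV(\T)$, a solution bounded by $\|u_0\|_{L^\infty}$ exists by \cite[Propositions~1.4 and~1.5]{BCE}. In general, we mollify $f$ and $a$. The above estimate, applied to translates, gives a uniform $L^1$ modulus of continuity in $x$, and the equation then gives one in $t$. Along a subsequence, the solutions converge in $C_{\rm loc}(\R_+;L^1)$ and the sources $b$ converge weakly-$*$. The limit is a solution, because $h$ has a closed graph and convex values.
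\end{proof}

Taking larger and larger periods and using the finite speed of propagation, one also obtains solutions on $\R$.

By Lemma~\ref{lem:comp}, $\|u_+(t)\|_{L^\infty}$ and $\|(-u)_+(t)\|_{L^\infty}$ are nonincreasing. We denote by $u^K$ the solution with constant datum $K>0$. Then $0\le u^K\le K$, and $u_+\le u^K$ whenever $u_0\le K$. Comparing $u^K(\cdot+\tau)$ with $u^K$, we see that \emph{$u^K$ is nonincreasing in time}.

We shall use that, if $H$ is Lipschitz and $H(0)=0$,
\begin{equation}\label{eq:ibp}
\int_0^sr^{\alpha-1}H'(r)\,dr=s^{\alpha-1}H(s)+(1-\alpha)\int_0^sr^{\alpha-2}H(r)\,dr .
\end{equation}
In particular, the left hand side is a nondecreasing function of $H$.

\section{Proof of Theorem~\ref{thm:global} $(i)$--$(ii)$: uniform decay and the transport case}\label{sec:transport}

\subsection{An inequality at fixed time}

\begin{lemma}\label{lem:key}
Let $u=u^K$, and let $m(t)$ and $M(t)$ be the essential infimum and supremum of $u(t)$. For almost every $t$:

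$(a)$ $\displaystyle\osc_{[m(t),M(t)]}f\le\int_\T b(t,x)\,dx$.

$(b)$ If $u(t)$ vanishes on an open interval $I\ne\emptyset$, then $\displaystyle\Phi(M(t))\le\int_{\T\setminus I}a$.
\end{lemma}

\begin{proof}
Since $\d_t\min(u,k)\le0$, \eqref{eq:minb} gives $\d_xf(\min(u,k))+b\1_{u<k}\ge0$. We fix $t$ outside a null set and omit it from the notation. There is a periodic set $E\subset\R$ of full measure such that, for $x<y$ in $E$,
\begin{equation}\label{eq:arc}
f(\min(u(x),k))-f(\min(u(y),k))\le\int_x^yb\1_{u<k}.
\end{equation}
This holds first for all rational $k\ge0$, and then for all $k\ge0$ by approximation from below.

Let $y<x<y'$ be points of $E$ with $u(y)=u(y')=k_0\le k\le u(x)$, and let $k_1,k_2\in[k_0,k]$. By \eqref{eq:arc},
\[
f(k_1)-f(k_0)\le\int_x^{y'}b\1_{u<k},\qquad f(k_0)-f(k_2)\le\int_y^xb\1_{u<k}.
\]
Adding these inequalities, we get
\begin{equation}\label{eq:osc}
\osc_{[k_0,k]}f\le\int_y^{y'}b\1_{u<k}.
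\end{equation}
To obtain $(a)$, take $y'=y+1$, with $u(y)$ close to $m$ and $k=u(x)$ close to $M$.

For $(b)$, we may assume $M>0$. Let $y\in I$ tend to the right end of $I$, and $y'\in I+1$ to the left end of $I+1$. Then \eqref{eq:osc} gives $\Delta(k)\le\int_{\T\setminus I}b\1_{u<k}$ for $k<M$, and so $\Delta(M)\le\int_{\T\setminus I}b$. If $\alpha=1$, this is $(b)$, since $b\le a$. If $\alpha<1$, then $b=au^{1-\alpha}$, and \eqref{eq:ibp} yields
\[
\Phi(M)\le\int_{(\T\setminus I)\cap\{u>0\}}b\,\Big(M^{\alpha-1}+(1-\alpha)\int_u^Mk^{\alpha-2}dk\Big)dx\le\int_{\T\setminus I}a,
\]
because the term in parentheses equals $u^{\alpha-1}$.
\end{proof}

\subsection{Proof of item $(i)$}
It suffices to consider $u=u^K$, with $K=\|u_0\|_{L^\infty}>0$. Let $t>K/\|a\|_{L^1}$. Integrating the equation, we find $\int_0^t\int_\T b\le K$. So there is $t'<t$ at which Lemma~\ref{lem:key} applies and $\int_\T b(t')\le K/t$. On the other hand,
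\[
\int_\T b(t')\ge\min(m(t'),1)\,\|a\|_{L^1}.
\]
Hence $m(t')\le K/(t\|a\|_{L^1})<1$, and
\[
\Delta(M(t))\le\Delta(M(t'))\le\Delta(m(t'))+\osc_{[m(t'),M(t')]}f\le\frac{\lambda(1)K}{t\|a\|_{L^1}}+\frac Kt .
\]
The last assertion of $(i)$ follows by applying this to $u$ and to $-u$. \qed

\subsection{Proof of item $(ii)$}
By symmetry, it is enough to treat $u_+$ when $f'(0)>0$. Choose $\eps,\sigma>0$ such that $f'\ge\sigma$ on $[0,\eps]$ and $\Phi(\eps)\le\|a\|_{L^1}$. By $(i)$, $u\le\eps$ from some time $t_0\le C\|u_0\|_{L^\infty}$ on. Define $v(x)\in[0,\eps]$ by
\[
v(x)=\eps\quad\text{for }x\le0,\qquad\Phi(v(x))=\Big(\Phi(\eps)-\int_0^xa\Big)_+\quad\text{for }x\ge0 .
\]
This function is Lipschitz, vanishes for $x\ge1$, and satisfies $\d_xf(v)+av^{1-\alpha}\ge0$ a.e. It is therefore a supersolution.

For $t\ge t_0$, the function $W=(u_+-v)_+$ vanishes on $x<0$, and the flux in \eqref{eq:kato} is at least $\sigma W$. If $\chi\ge0$ is smooth, nonincreasing and supported in $(-\infty,0]$, then \eqref{eq:kato} shows that $\int W(t,x)\chi(x-\sigma(t-t_0))\,dx$ is nonincreasing. This integral is zero at $t_0$. So $W=0$ for $x<\sigma(t-t_0)$. For $t\ge t_0+2/\sigma$, $u_+(t)$ then vanishes on $(1,2)$, which is a full period. \qed

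This last step is a form of the transport argument of \cite[Section~4]{BCE}; see also \cite{DP}.

\begin{remark}\label{rem:converse}
Suppose that $a=0$ on an interval $J$. If $f$ is constant on $[0,s]$, then $s\1_J$ is a stationary solution. If $f'(0)=0$ and $u_0\ge c>0$, then for $0<k\le c$ we have $u\ge u^k$. By Lemma~\ref{lem:comp}$(a)$, $u^k=k$ near the center of $J$ for $2\lambda(k)t<|J|$. Since $\lambda(k)\to0$ as $k\to0$, $u$ never becomes extinct.
\end{remark}

\section{Proof of Theorem~\ref{thm:global} $(iii)$: the boundary layer}\label{sec:layer}

\subsection{Strategy}
We prove the following estimate, whose leading constant is needed for Theorem~\ref{thm:sharp}.

\begin{proposition}\label{prop:layer}
There is $C_1=C_1(\alpha)$ with the following property. Assume \eqref{eq:local} and $u(t_0)\le\eps$, where $\eps>0$. Let $\tau\ge C_1\eps^\alpha/\delta$ satisfy $2\tau\lambda(\eps)<|\omega|$. Then $u(t_0+\tau)\le0$ on an open interval $\omega'\subset\omega$, possibly empty, such that
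\[
|\omega\setminus\omega'|\le\frac{\Phi(\eps)}{\delta}\Big(1+\frac{C_1\eps^\alpha}{\delta\tau}\Big).
\]
\end{proposition}

Each end of $\omega$ is modelled by the solution $z$ on $\R$ with coefficient $\delta\1_{x>0}$ and constant datum $\eps$. This solution is nonincreasing in $t$. It is also nonincreasing in $x$, since $z(t,x+y)$ is a subsolution for $y>0$. We first bound its support up to a constant factor, and then improve the bound with a travelling wave.

\subsection{A first bound}

\begin{lemma}\label{lem:rough}
There is $C_0=C_0(\alpha)$ such that $z(t,x)=0$ for $t\ge C_0\eps^\alpha/\delta$ and $x>d_0:=C_0\Phi(\eps)/\delta$.
\end{lemma}

\begin{proof}
Suppose that $z(t_j)\le\eps_j$ on $(x_j,\infty)$, with $x_j\ge0$. Let $0\le\eps_{j+1}<\eps_j$ be such that $h_j:=\eps_{j+1}^{1-\alpha}>0$, and set
\[
\tau_j=\frac{2\eps_j}{\delta h_j},\qquad t_{j+1}=t_j+\tau_j,\qquad x_{j+1}=x_j+\frac{2\Delta(\eps_j)}{\delta h_j}.
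\]
We claim that $z(t_{j+1})\le\eps_{j+1}$ on $(x_{j+1},\infty)$.

Assume that $z(t_{j+1})>\eps_{j+1}$ on $(x_j,x_j+d)$. By monotonicity in time, $\eps_{j+1}<z\le\eps_j$ on $(t_j,t_{j+1})\times(x_j,x_j+d)$, so the source is at least $\delta h_j$ there. Test the equation with $\phi\in C_c^\infty(x_j,x_j+d)$ which increases from $0$ to $1$ and then decreases to $0$. We have $\int f(z)\phi'\,dx\le\Delta(\eps_j)$. Letting $\phi$ tend to $1$, we obtain
\[
2\eps_jd=\delta h_j\tau_jd\le\eps_jd+\tau_j\Delta(\eps_j),
\]
that is, $d\le x_{j+1}-x_j$. Since $z$ is nonincreasing in $x$, the claim follows.

We start from $t_0=x_0=0$ and $\eps_0=\eps$. If $\alpha=1$, we take $\eps_1=0$, and the lemma holds with $C_0=2$. If $\alpha<1$, we take $\eps_j=2^{-j}\eps$. Then $\tau_j\le4\eps_j^\alpha/\delta$ and $x_{j+1}-x_j\le4\eps_j^{\alpha-1}\Delta(\eps_j)/\delta$. To conclude, note that $\sum_j\eps_j^\alpha=\eps^\alpha/(1-2^{-\alpha})$ and
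\[
\sum_j\eps_j^{\alpha-1}\Delta(\eps_j)=\int_0^\eps\Big(\sum_{j:\,\eps_j>r}\eps_j^{\alpha-1}\Big)\Delta'(r)\,dr\le\frac{\Phi(\eps)}{1-2^{\alpha-1}}.\qedhere
\]
\end{proof}

\subsection{A travelling wave}
Write $\Delta=\Delta_++\Delta_-$, where $\Delta_\pm(s)=\max_{r\in[0,s]}\pm(f(r)-f(0))$. Let $\Phi=\Phi_++\Phi_-$ be the corresponding decomposition of $\Phi$.

\begin{lemma}\label{lem:wave}
If $\tau\ge2C_0\eps^\alpha/\delta$, then $z(\tau,x)=0$ for
\[
x>d_+:=\frac1\delta\Big(\Phi_+(\eps)+\frac{2C_0\eps^\alpha}{\alpha\delta\tau}\Phi(\eps)\Big).
\]
\end{lemma}

\begin{proof}
Let $c=2d_0/\tau$. For $s\in[0,\eps]$, set
\[
g(s)=f(s)-f(0)+cs,\qquad F(s)=\max_{[0,s]}g,\qquad X(s)=\frac1\delta\int_s^\eps r^{\alpha-1}F'(r)\,dr .
\]
Since $F(s)\le\Delta_+(s)+cs$, \eqref{eq:ibp} gives $X(0)\le d_+$. Define $V(\xi)=\eps$ for $\xi<0$, and
\[
V(\xi)=\min\{s\in[0,\eps]:X(s)\le\xi\}\quad\text{for }\xi\ge0 .
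\]
Then $V=0$ on $[X(0),\infty)$.

For $\xi\ge0$ and $s<V(\xi)$, we have $X(s)>X(V(\xi))$, hence $F(s)<F(V(\xi))$. Thus $g(V)=F(V)$ on $[0,\infty)$. Moreover, $V(X(s))=s$ for almost every $s$ such that $F'(s)>0$. The change of variable $\xi=X(s)$ therefore gives
\[
\delta\int_{X(s)}^{X(0)}V^{1-\alpha}d\xi=F(s),\qquad0\le s\le\eps .
\]

Let $0<k\le\eps$. For $\xi<X(k)$, we have $g(\min(V,k))=g(k)$. For $\xi>X(k)$, we have $V<k$ and
\[
g(\min(V(\xi),k))=F(V(\xi))=\delta\int_\xi^\infty V^{1-\alpha}\1_{V>0}.
\]
The jump at $X(k)$ is thus $F(k)-g(k)\ge0$, and we conclude that
\[
\d_\xi g(\min(V,k))+\delta\1_{\xi>0}V^{1-\alpha}\1_{V<k}\ge0 .
\]
The case $k>\eps$ follows from the case $k=\eps$. Consequently, $v(t,x)=V(x-c(\tau-t))$ is a supersolution with coefficient $\delta\1_{x>0}$ for $t<\tau$. By Lemma~\ref{lem:rough}, $z(\tau/2)\le\eps\1_{x<d_0}\le v(\tau/2)$. Hence $z(\tau)\le V$.
\end{proof}

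\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:layer}]
Let $\omega=(0,A)$ and $C_1=4C_0/\alpha$. In the region $x<A$, $u_+$ is a subsolution with coefficient $\delta\1_{x>0}$. By Lemma~\ref{lem:comp}$(a)$, $u_+(t_0+\tau)\le z(\tau)$ for $x<A-\lambda(\eps)\tau$. So $u_+(t_0+\tau)$ vanishes on $(d_+,A-\lambda(\eps)\tau)$. By the symmetry $x\mapsto A-x$, it also vanishes on $(\lambda(\eps)\tau,A-d_-)$, where $d_-$ is defined like $d_+$ with $\Phi_-$ in place of $\Phi_+$. As $2\lambda(\eps)\tau<A$, these two intervals cover $\omega'=(d_+,A-d_-)$. The sum $d_++d_-$ is the announced bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global} $(iii)$]
By $(ii)$, we may assume $f'(0)=0$. Fix $\tau>C_1\|u_0\|_{L^\infty}^\alpha/\delta$, and let $\eps(t)=\|u_+(t-\tau)\|_{L^\infty}$, which we may assume positive. By $(i)$, $\eps(t)$ decreases to a limit $\eps_\infty$ with $\Delta(\eps_\infty)=0$. So $f'=0$ on $[0,\eps_\infty]$ and $\lambda(\eps(t))\to0$. Proposition~\ref{prop:layer} thus applies for large $t$. Since $\Delta(r)\le\lambda(\eps)r$ on $[0,\eps]$,
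\[
\Phi(\eps)\le\lambda(\eps)^{1-\alpha}\int_0^\eps\Delta^{\alpha-1}\Delta'=\frac1\alpha\lambda(\eps)^{1-\alpha}\Delta(\eps)^\alpha,
\]
which is $O(t^{-\alpha})$ by $(i)$. We argue likewise for $-u$, and intersect the two intervals.
\end{proof}

\section{Proof of Proposition~\ref{prop:rate}: the Dirichlet problem}\label{sec:dirichlet}

In this section we assume \eqref{eq:nonconstant} and fix $K>0$.

\subsection{The envelopes}
For $0\le s\le m\le K$,
\[
\uf_m(s)=\max_{0\le p\le\lambda(K)}\ \min_{0\le r\le m}\big(f(r)+p(s-r)\big),
\]
and $-\of_m$ is given by the same formula with $-f$ in place of $f$. We have $\uf_m(m)=\of_m(m)=f(m)$, $\uf_m(0)=\min_{[0,m]}f$ and $\of_m(0)=\max_{[0,m]}f$. So $G$ is continuous on $[0,K]^2$ and uniformly Lipschitz in $s$. On $[0,m]$, the function $G(m,\cdot)$ is concave and decreases from $\Delta(m)$ to $0$. In particular $G(m,s)>0$ for $s<m$.

For $0\le s<m$, we define, using right derivatives,
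\begin{align*}
p_-(m,s)&=\d_s\uf_m(s),& e_-(m,s)&=f(s)-\uf_m(s),\\
p_+(m,s)&=-\d_s\of_m(s),& e_+(m,s)&=\of_m(s)-f(s).
\end{align*}
The slopes $p_\pm$ lie in $[0,\lambda(K)]$ and are nondecreasing in $s$. The gaps $e_\pm$ are nonnegative, nondecreasing in $m$, and tend to zero as $s\to m$.

If $s_0$ is a minimum point of $f$ on $[0,m]$, then $\uf_m$ is constant on $[0,s_0]$ and equals the usual convex envelope of $f|_{[s_0,m]}$ on $[s_0,m]$. Since a convex envelope is affine where it differs from the function, and by symmetry, we have the following property.

\smallskip
\noindent(P) \emph{On each connected component of $\{s:e_\pm(m,s)>0\}$, the slope $p_\pm(m,\cdot)$ is constant. It is zero on the component containing $0$, if there is one.}

\subsection{Existence of $\M$}
Let $k_i=iK/n$. The triangular system
\[
\sum_{j>i}\mu_jG(k_j,k_i)=K-k_i,\qquad0\le i\le n-1,
\]
has positive diagonal entries, so it determines $\mu_1,\dots,\mu_n$. Taking differences, we get
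\[
\sum_{j>i}\mu_j\big(G(k_j,k_i)-G(k_j,k_{i+1})\big)=K/n,\qquad0\le i\le n-1 .
\]
Clearly $\mu_n>0$. Let $1\le i<n$, and assume $\mu_j\ge0$ for $j>i$. By the concavity of $G(k_j,\cdot)$,
\begin{align*}
\mu_iG(k_i,k_{i-1})&=\frac Kn-\sum_{j>i}\mu_j\big(G(k_j,k_{i-1})-G(k_j,k_i)\big)\\
&\ge\frac Kn-\sum_{j>i}\mu_j\big(G(k_j,k_i)-G(k_j,k_{i+1})\big)=0 .
\end{align*}
So all the $\mu_j$ are nonnegative.

Let $\M_n$ take the values $k_n,\dots,k_1$ on consecutive intervals of lengths $\mu_n,\dots,\mu_1$, and the value $0$ afterwards. It satisfies \eqref{eq:volterra} at the points $s=k_i$. The equation at $s=0$ gives $\Delta(\M_n(t))\le K/t$. By Helly's theorem, a subsequence converges a.e.\ to a nonincreasing, right-continuous function $\M$.

Let $s>0$, and let $s_n\ge s$ be grid points tending to $s$. Then $G(\M_n(t),s_n)$ is bounded and vanishes for $t>K/\Delta(s)$. Dominated convergence gives \eqref{eq:volterra} for $s>0$, and monotone convergence gives it for $s=0$.

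\subsection{The exact solution}
Let $\M$ be any nonincreasing, right-continuous solution of \eqref{eq:volterra}. The equation at $s=0$ gives $\Delta(\M(t))\le K/t$. So $\M(t)\to0$, and $T(s)<\infty$ for $s>0$. We may thus take the right derivative of \eqref{eq:volterra} under the integral sign:
\begin{equation}\label{eq:close}
\int_0^{T(s)}(p_-+p_+)(\M(t),s)\,dt=1,\qquad0<s<K .
\end{equation}
In particular $T(s)>0$ for $s<K$, so that $\M(0)=K$. For $0\le s<\M(t)$, set
\[
x_-(t,s)=\int_0^tp_-(\M(t'),s)\,dt',\qquad x_+(t,s)=1-\int_0^tp_+(\M(t'),s)\,dt' .
\]
By \eqref{eq:close}, for $s>0$ we have $0\le x_-\le x_+\le1$, and $x_-$ meets $x_+$ at time $T(s)$. The intervals $(x_-(t,s),x_+(t,s))$ shrink as $s$ increases. We define a function with these level sets by
\[
U(t,x)=\int_0^{\M(t)}\1_{x_-(t,s)<x<x_+(t,s)}\,ds,\qquad t\ge0,\ x\in\R .
\]

\begin{lemma}\label{lem:U}
We have $U(0)=K\1_{(0,1)}$, $U=0$ for $x\notin(0,1)$, and $\|U(t)\|_{L^\infty}=\M(t)$. With coefficient $0$, the function $U$ is a subsolution in $(0,\infty)\times\R$ and a supersolution in $(0,\infty)\times(0,1)$.
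\end{lemma}

Thus $U$ solves the homogeneous Dirichlet problem in the sense of \cite{BLN}, although we shall not need that theory. The proof is a computation level by level, in the spirit of the kinetic formulation \cite{LPT}.

\begin{proof}
The first two claims are clear, and $U$ is Lipschitz in time with values in $L^1$. By \eqref{eq:close} and Fubini's theorem, for $0<k<\M(t)$,
\[
\int_\R(U(t)-k)_+dx=\int_k^{\M(t)}\!\!\int_t^{T(s)}(p_-+p_+)(\M(t'),s)\,dt'ds=\int_t^\infty G(\M(t'),k)\,dt'>0 .
\]
Since $U(t)\le\M(t)$, this gives $\|U(t)\|_{L^\infty}=\M(t)$.

Let $\psi\in C_c^\infty((0,\infty)\times\R)$ and $0<s<K$. As $x_-=x_+$ at time $T(s)$,
\begin{multline*}
\int_0^{T(s)}\!\!\int_{x_-}^{x_+}\big(\d_t\psi+f'(s)\d_x\psi\big)dx\,dt\\
=\int_0^{T(s)}\Big(\big(p_--f'(s)\big)\psi(t,x_-)+\big(p_++f'(s)\big)\psi(t,x_+)\Big)dt,
\end{multline*}
where $p_\pm=p_\pm(\M(t),s)$. The last integrand is $-\sum_\pm\d_se_\pm(\M(t),s)\,\psi(t,x_\pm(t,s))$. We now integrate over $s\in(k,K)$, with $0\le k<K$.

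Fix $t<T(k)$ and let $m=\M(t)$. The Lipschitz function $e_\pm(m,\cdot)$ has zero derivative a.e.\ on its zero set. Let $S$ be a component of the set where it is positive. For $t'\le t$ we have $\M(t')\ge m$, so $e_\pm(\M(t'),\cdot)>0$ on $S$. By (P), $x_\pm(t,\cdot)$ is constant on $S$. The integral of $\d_se_\pm(m,\cdot)$ over $S\cap(k,m)$ is $-e_\pm(m,k)$ if $k\in S$, and zero otherwise. Hence
\[
-\int_k^m\d_se_\pm(m,s)\,\psi(t,x_\pm(t,s))\,ds=e_\pm(m,k)\,\psi(t,x_\pm(t,k)).
\]
We have obtained
\begin{multline}\label{eq:dissipation}
\iint\Big(\max(U,k)\,\d_t\psi+f(\max(U,k))\,\d_x\psi\Big)dx\,dt\\
=\sum_\pm\int_0^{T(k)}e_\pm(\M(t),k)\,\psi(t,x_\pm(t,k))\,dt .
\end{multline}
The right hand side is nonnegative when $\psi\ge0$, so $U$ is a subsolution.

Now take $k=0$. By (P), $e_-(\M(t),0)>0$ implies $x_-(t,0)=0$, and $e_+(\M(t),0)>0$ implies $x_+(t,0)=1$. So \eqref{eq:dissipation} shows that $\d_tU+\d_xf(U)=0$ in $(0,\infty)\times(0,1)$. Subtracting \eqref{eq:sub} from this equation gives \eqref{eq:super}.
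\end{proof}

\subsection{Uniqueness of $\M$}
Let $\M_1,\M_2$ be two solutions of \eqref{eq:volterra}, and $U_1,U_2$ the associated functions. For $\theta>1$, the function $U_2(t/\theta,\frac12+(x-\frac12)/\theta)$ is a supersolution on an open interval containing $[0,1]$. By Lemma~\ref{lem:comp}$(b)$, it dominates $U_1$, so $\M_1(\theta t)\le\M_2(t)$. Letting $\theta\to1$ gives $\M_1\le\M_2$, and the reverse inequality follows by symmetry. This completes the proof of Proposition~\ref{prop:rate}.

\subsection{Bounds on $T$}
Let $0<s<m$. If $e_-(m,s)=0$, then $s$ is a minimum point of $e_-(m,\cdot)$, and the convexity of $\uf_m$ gives $p_-(m,s)=f'(s)$. Otherwise, $s$ lies in a component of $\{e_->0\}$. Either this component contains $0$ and $p_-(m,s)=0$, or it is an interval $(s_1,s_2)$ at whose ends $\uf_m=f$. In the latter case, $f'(s_2)\le p_-(m,s)\le f'(s_1)$.

In all cases $p_-(m,s)\le\lambda(s)$, and likewise $p_+(m,s)\le\lambda(s)$. By \eqref{eq:close}, $T(s)\ge1/(2\lambda(s))$. So $T(s)\to\infty$ as $s\to0$ when $f'(0)=0$.

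If $f'>0$ on $(0,K]$, then $p_+=0$ and $e_-(m,0)=0$, and \eqref{eq:close} gives
\begin{equation}\label{eq:Tbounds}
\frac1{\max_{[0,s]}|f'|}\le T(s)\le\frac1{\min_{[s,K]}|f'|},\qquad0<s<K .
\end{equation}
The same holds if $f'<0$ on $(0,K]$, because $G$ is unchanged when $f$ is replaced by $-f$.

\section{Proof of Theorem~\ref{thm:sharp}: the degenerate case}\label{sec:degenerate}

\subsection{Upper bounds}
Let $\mathcal O\subset\R$ be the open set of points near which $a$ is bounded from below by a positive constant. Since $a\in BV(\T)$, it has a representative with at most countably many discontinuities, so $a=0$ a.e.\ outside $\mathcal O$. The connected components of $\R\setminus\mathcal O$ therefore have length at most $L$.

Fix $L<L''<L'$. The open intervals of length less than $L''$ with both ends in $\mathcal O$ cover $\R$. Choose finitely many of them which cover $[0,1]$. By Theorem~\ref{thm:global} $(i)$ and $(iii)$, there is $t_0$ such that for all $t\ge t_0$, $u(t)\le K$ and $u(t)$ vanishes on fixed neighborhoods of their ends.

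On one such interval $(y,y')$, $u_+$ is a subsolution with coefficient $0$. Lemmas~\ref{lem:U} and~\ref{lem:comp}$(b)$ give
\[
u_+(t,x)\le U\Big(\frac{t-t_0}{L''},\frac{x-y}{L''}\Big),\qquad t\ge t_0,\ y<x<y' .
\]
Hence, for large $t$,
\[
\|u_+(t)\|_{L^\infty}\le\|u_+(t-1)\|_{L^\infty}\le\M\Big(\frac{t-1-t_0}{L''}\Big)\le\M(t/L').
\]
Finally, we apply Proposition~\ref{prop:layer} between the times $t-1$ and $t$, with $\eps=\M(t/L')$. Both $\eps$ and $\lambda(\eps)$ tend to zero, so $(i)$ follows.

\subsection{Lower bounds}
Let $u_0\ge c>0$, so that $u\ge u^c$. Let $a=0$ on $(x_0,x_0+L)$, and choose $t_1$ with $\M(t_1)\le c$. The function $U(t_1+t/L,(x-x_0)/L)$ vanishes outside this interval. By Lemma~\ref{lem:U}, it is therefore a subsolution on $\R$ with coefficient $a$. It lies below $u^c$ at $t=0$, hence at all times, and
\[
\|u(t)\|_{L^\infty}\ge\|u^c(t)\|_{L^\infty}\ge\M(t_1+t/L).
\]
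If $u(t)$ vanishes on $I$, so does $u^c(t')$ for all $t'\ge t$. By Lemma~\ref{lem:key}$(b)$, $\int_{\T\setminus I}a\ge\Phi(\M(t_1+t'/L))$ for almost every $t'>t$. We let $t'\to t$ and use the right-continuity of $\M$. This proves $(ii)$. \qed

\subsection{Proof of Corollary~\ref{cor:power}}
Choose $K$ so small that $f'\ne0$ on $(0,K]$. By \eqref{eq:Tbounds}, $T(s)\sim1/(\beta s^\gamma)$ as $s\to0$, so $\M(t)\sim(\beta t)^{-1/\gamma}$. Moreover $\Delta'=|f'|$ on $[0,K]$, so $\Phi(s)\sim\beta s^{\gamma+\alpha}/(\gamma+\alpha)$. The flux $-f(-s)$ satisfies the same assumptions. We apply Theorem~\ref{thm:sharp} to $u$ and to $-u$, and let $L'\to L$. \qed

\section{Proof of Theorem~\ref{thm:convex}: general damping coefficients}\label{sec:convex}

Here $\Phi'(s)=s^{\alpha-1}f'(s)$ on $(0,K]$. Along a characteristic, $\Phi(u)+\int_0^xa$ is constant, and the speed is $1/\rho(\Phi(u))$. This suggests the following formula. For $a=\delta\1_\omega$, the solution $u^K$ was built from characteristics in \cite[Section~5]{BCE}.

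\begin{lemma}\label{lem:formula}
The solution with datum $K$ is $\displaystyle u^K(t,x)=\int_0^K\1_{t<\Theta(x,s)}\,ds$.
\end{lemma}

\begin{proof}
Call the right hand side $w$. Since $\Theta$ is nonincreasing in $s$, for $H\in C^1$ with $H(0)=0$ and any test function $\chi$,
\begin{equation}\label{eq:cake}
\int_0^\infty H(w(t,x))\chi(t,x)\,dt=\int_0^KH'(s)\int_0^{\Theta(x,s)}\chi(t,x)\,dt\,ds .
\end{equation}
Let $\psi\in C_c^\infty((0,\infty)\times\R)$ and $\Psi(t,x)=\int_0^t\psi(t',x)\,dt'$. Let $\eta$ be smooth and vanish near $0$. Define $\zeta$ by $\zeta(\Phi(s))=\eta'(s)s^{1-\alpha}$ for $s\in[0,K]$, and extend it by constants to a Lipschitz function on $\R$.

Set $A(x)=\int_0^xa$. For $E\in\R$, the function
\[
\theta_E(x)=\int_{-\infty}^x\rho(E-A(y))\,dy
\]
is locally Lipschitz on $\{A<E\}$, with derivative $\rho(E-A)$. So $x\mapsto\Psi(\theta_E(x),x)\,\zeta(E-A(x))$ is Lipschitz with compact support, and its derivative has integral zero:
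\[
\int\Big(\big(\rho(E-A)\psi+\d_x\Psi\big)\zeta(E-A)-a\Psi\,\zeta'(E-A)\Big)dx=0 .
\]
Here $\psi$, $\Psi$ and $\d_x\Psi$ are evaluated at $(\theta_E(x),x)$. The integrand vanishes unless $0<E-A(x)<\Phi(K)$. We integrate in $E$ and, for fixed $x$, substitute $E=A(x)+\Phi(s)$, so that $\theta_E(x)=\Theta(x,s)$. This gives
\[
\int_\R\int_0^K\Big(\eta'(s)\psi+\eta'(s)f'(s)\d_x\Psi-a\big(\eta'(s)s^{1-\alpha}\big)'\Psi\Big)\big(\Theta(x,s),x\big)\,ds\,dx=0 .
\]
By \eqref{eq:cake}, this means that
\[
\d_t\eta(w)+\d_xq(w)+a\eta'(w)w^{1-\alpha}=0 .
\]
Letting $\eta'$ tend to $\1_{s>k}$ gives \eqref{eq:sub}, and letting it tend to $\1_{0<s<k}$ gives \eqref{eq:super}.

The function $w$ is periodic in $x$, and nonincreasing and right-continuous in $t$. By the equation, $\int_\T w(t)\,dx$ is Lipschitz, so $w$ is continuous in time with values in $L^1(\T)$. Finally $w(0)=K$, since $\Theta>0$ for $s<K$. Lemma~\ref{lem:comp} yields $w=u^K$.
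\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The function $\rho$ is nonincreasing and right-continuous, hence lower semicontinuous. So $\Theta$ is right-continuous in $s$ by monotone convergence, and lower semicontinuous in $x$ by Fatou's lemma. By Lemma~\ref{lem:formula},
\[
\|u^K(t)\|_{L^\infty}>s\iff t<T_a(s).
\]
By Theorem~\ref{thm:global} $(i)$, $u(t_0)\le K$ for some $t_0$, and then $u_+(t)\le u^K(t-t_0)$ for $t\ge t_0$. If $u_0\ge c>0$, the same theorem gives $u^K(t_1)\le c$ for some $t_1$, and then $u(t)\ge u^K(t+t_1)$. This proves the two bounds, and the case $s=0$ gives the extinction criterion.

If $f'(s)\sim\beta s^\gamma$, then $\rho(\phi)$ is comparable to $\phi^{-\gamma/(\gamma+\alpha)}$ on $(0,\Phi(K))$. In both $\Theta(x,0)$ and \eqref{eq:criterion}, the points $y$ such that $\int_y^xa\ge\min(\Phi(K),\|a\|_{L^1})$ give a contribution which is bounded uniformly in $x$. The other points lie in $(x-1,x)$, and there the two integrands are comparable.
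\end{proof}

\section{Examples and open problems}\label{sec:examples}

In the first three examples, $a=\delta\1_\omega$, $L=1-|\omega|>0$ and $\essinf u_0>0$.

\subsection{The Buckley--Leverett flux}
For $f(s)=s^2/(s^2+k(1-s)^2)$, Corollary~\ref{cor:power} applies with $\gamma=1$ and $\beta=2/k$. This proves the extinction in the damping zone which was observed numerically in \cite[Section~6.1]{BCE}. With the parameters used there, namely $k=1/4$, $|\omega|=1/4$, $\delta=1$ and $u_0=5/4$,
\[
\|u(t)\|_{L^\infty}\sim\frac3{32t},\qquad|\omega\setminus\omega(t)|\sim\frac8{1+\alpha}\Big(\frac3{32t}\Big)^{1+\alpha}.
\]

\subsection{A flat flux}
Let $f(s)=e^{-1/s}$ for small $s>0$. For small $K$, \eqref{eq:Tbounds} gives $T(s)=s^2e^{1/s}$. Moreover $\Phi(s)\sim s^{1+\alpha}/T(s)$. By Theorem~\ref{thm:sharp},
\[
\|u(t)\|_{L^\infty}\sim\frac1{\log t},\qquad|\omega\setminus\omega(t)|\sim\frac{L}{\delta\,t(\log t)^{1+\alpha}} .
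\]

\subsection{An oscillating flux}
Let $f(s)=s^3\sin(1/s)$ and $K<1/(4\pi)$. Both extrema of $f$ on $[0,m]$ are attained in $[m-2\pi m^2,m]$. So $\Delta(m)=2m^3(1+O(m))$, and $G(m,s)=\Delta(m)$ for $s\le m-2\pi m^2$. Set $N(s)=\int_0^{T(s)}\Delta(\M(t))\,dt$. Using \eqref{eq:volterra} at $s$ and at $s-2\pi s^2$, we find
\[
K-s\le N(s)\le K-s+2\pi s^2 .
\]
An integration by parts then gives $T(s)=-\int_{(s,K]}\Delta^{-1}dN\sim1/(4s^2)$. Hence
\[
\|u(t)\|_{L^\infty}\sim\frac12\sqrt{L/t}.
\]
The decay is much slower than for the Burgers equation, although $\lambda(s)\sim s$ for both fluxes.

\subsection{A damping which vanishes at one point}
Let $f'(s)\sim\beta s^\gamma$ be strictly increasing for small $s>0$, and let $a(x)=\operatorname{dist}(x,\Z)^\nu$ with $\nu>0$. For $0<x-y<1$, we have $\int_y^xa\ge c(x-y)^{\nu+1}$, and this order is attained at $x=0$. By \eqref{eq:criterion}, all nonnegative solutions vanish in finite time if and only if $\nu\gamma<\alpha$. For the Burgers equation, the condition is $\nu<\alpha$.

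\subsection{Open problems}
When $f'(0)=0$ and $f$ is neither convex nor concave on any interval $[0,s]$, our results are sharp only for $a\in BV(\T)$ with $L>0$. For such fluxes, we do not know the exact rate when $L=0$, nor whether Theorem~\ref{thm:sharp} $(i)$ holds for every bounded $a$. Lemma~\ref{lem:key} is specific to one space dimension, and the analogue of Theorem~\ref{thm:global} on $\T^d$ would require another argument. The questions raised in \cite[Section~6]{BCE} about the viscous Burgers, wave and Schr\"odinger equations are not addressed here.

\begin{thebibliography}{10}

\bibitem{BLN}
C.~Bardos, A.~Y. le~Roux and J.-C. N\'ed\'elec, \emph{First order quasilinear equations with boundary conditions}, Comm. Partial Differential Equations 4 (1979), 1017--1034.

\bibitem{BCE}
C.~Besse, R.~Carles and S.~Ervedoza, \emph{A conservation law with spatially localized sublinear damping}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020), 13--50. Statements are numbered as in arXiv:1803.08767.

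\bibitem{BGJ}
C.~Bourdarias, M.~Gisclon and S.~Junca, \emph{Fractional $BV$ spaces and applications to scalar conservation laws}, J. Hyperbolic Differ. Equ. 11 (2014), 655--677.

\bibitem{DV}
A.~Debussche and J.~Vovelle, \emph{Long-time behavior in scalar conservation laws}, arXiv:0812.3537.

\bibitem{DP}
C.~Donadello and V.~Perrollaz, \emph{Exact controllability to trajectories for entropy solutions to scalar conservation laws in several space dimensions}, arXiv:1903.07430.

\bibitem{HK}
Y.~Ha and Y.-J. Kim, \emph{The fundamental solution of a conservation law without convexity}, Quart. Appl. Math. 73 (2015), 661--678.

\bibitem{KL}
Y.-J. Kim and Y.-R. Lee, \emph{Structure of the fundamental solution of a nonconvex conservation law}, arXiv:1307.1229.

\bibitem{Kr}
S.~N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. 10 (1970), 217--243.

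\bibitem{Lax}
P.~D. Lax, \emph{Hyperbolic systems of conservation laws II}, Comm. Pure Appl. Math. 10 (1957), 537--566.

\bibitem{LPT}
P.-L. Lions, B.~Perthame and E.~Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. 7 (1994), 169--191.

\end{thebibliography}

\end{document}
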